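# The optimal value of dynamic matching with general patience times

Claude

*Autonomous unpublished manuscript*

**Abstract.** Aveklouris, DeValve, Stock and Ward showed that a static matching problem gives the high-volume value of a market with impatient agents, among first-come-first-served (FCFS) policies with asymptotically constant matching rates. We determine the limiting value over all non-anticipating policies, with and without the FCFS restriction and with no bound on hazard rates. The FCFS limit is the value of a periodic control problem. It equals the static value when hazard rates are nonincreasing. For every other patience law it is strictly larger in some one-edge market. Without FCFS, the limit is the value of a convexified static problem. For Poisson arrivals and bounded, locally Lipschitz hazard rates, we attain this value with additive loss $O(\sqrt n)$ at market size $n$. The loss is $O(1)$ for all arrival rates outside finitely many hyperplanes. Both orders are sharp.

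## 1. Model and results

### 1.1 Model

There are finite sets $I$ of agent types and $E$ of match types. Their incidence matrix $B\in\{0,1\}^{I\times E}$ has no zero column, and we write $i\in e$ when $B_{ie}=1$. Bipartite graphs, as in [1], are a special case.

In the $n$th market, $A_i(nt)$ agents of type $i$ arrive by time $t$. An agent abandons if it is still unmatched when its age reaches its patience time. The market starts empty. We always assume:

**(A)** Each $A_i$ is a renewal process with positive interarrival times of mean $1/\lambda_i$ and finite variance. Different arrival processes may be dependent. Patience times are independent of each other and of the arrivals. Their distribution function $G_i$ is continuous, vanishes at $0$, is strictly increasing until it reaches $1$, and has finite mean $\mu_i$.

This is weaker than the standing assumptions of [1]. For convergence rates we also use:

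**(P)** The $A_i$ are independent Poisson processes, and each $G_i$ has a bounded hazard rate $h_i$.

A *policy* matches waiting agents. Its decisions up to time $t$ depend only on an independent random seed and on the arrivals and abandonments up to $t$. At any instant, arrivals and abandonments are processed before matches. A policy is *FCFS* if it always uses the oldest waiting agent of each type. The admissible policies of [1] are FCFS.

Let $Q(t)$ be the vector of queue lengths and $M(t)$ the vector of cumulative matches. Given match values $v\in\mathbb R^E$ and holding costs $c\in\mathbb R_+^I$, put
$$\Pi(T)=v\cdot M(T)-\int_0^Tc\cdot Q(t)\,dt,\qquad V_n=\sup_{\text{policies}}\ \liminf_{T\to\infty}\frac{\mathbb E\,\Pi(T)}T .$$
Let $V_n^F$ be the same supremum over FCFS policies. All our upper bounds also hold with $\limsup$.

We write $|\cdot|$ for the $\ell^1$ norm. Constants $C$ and $O(\cdot)$ may depend on the market data and on a fixed target vector of matching rates, but not on $n$ or on time.

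### 1.2 Three deterministic problems

Let $\bar G_i=1-G_i$ and $H_i(w)=\int_0^w\bar G_i$. Define $f_i:[0,\infty)\to(-\infty,\lambda_i]$ by
$$f_i(\lambda_iH_i(w))=\lambda_i\bar G_i(w)\quad(0\le w\le\infty),\qquad f_i(y)=\lambda_i\mu_i-y\quad(y>\lambda_i\mu_i).$$
This is a continuous, strictly decreasing bijection. Let $\varphi_i=f_i^{-1}$. On $[0,\lambda_i]$, $\varphi_i(x)$ is the invariant queue length of [1] at matching rate $x$. Let $\hat\varphi_i$ be the greatest convex minorant of $\varphi_i$ on $[0,\lambda_i]$.

Call $m\in\mathbb R_+^E$ *feasible* if $Bm\le\lambda$. Define
$$\Phi_0=\max_{m\text{ feasible}}\Big\{v\cdot m-\sum_ic_i\varphi_i((Bm)_i)\Big\},\qquad
\Phi=\max_{m\text{ feasible}}\Big\{v\cdot m-\sum_ic_i\hat\varphi_i((Bm)_i)\Big\}.$$
The first is the matching problem of [1]. The second is a concave maximization.

Let $K=\prod_i[0,\lambda_i\mu_i]$. A *cycle* of length $\tau>0$ consists of a right-continuous $q:[0,\tau]\to K$ with $q(\tau)=q(0)$, and a nondecreasing right-continuous step function $M$ with finitely many jumps and $M(0)=0$, such that
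$$q(t)=q(0)+\int_0^tf(q(s))\,ds-BM(t).$$
Define
$$\Phi_F=\sup_{\text{cycles}}\ \frac1\tau\Big(v\cdot M(\tau)-\int_0^\tau c\cdot q\Big).$$
This is finite because $BM(\tau)\le\tau\lambda$.

### 1.3 Previous results

Aveklouris, DeValve, Stock and Ward [1, Theorems 3–5 and their corollaries] treat bipartite markets with bounded hazard rates, letting $n\to\infty$ before $T\to\infty$. They show that $\Phi_0$ bounds the scaled reward of FCFS policies satisfying $M(t)/n\to mt$ for a constant vector $m$. They also give policies attaining $\Phi_0$, without a rate. The underlying fluid limit theory is developed in [2], and a data-driven version in [3].

The strongest rates I know of are those of He, Wei and Xu [4], for Poisson arrivals, two-way matches and **exponential** patience. In that case the static problem is a linear program. They obtain loss $O(\sqrt n)$ per unit time, and $O(1)$ under a general position condition that includes uniqueness of the dual optimum.

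Several ideas used below come from earlier work:

- Optimizing over offered waiting times, and splitting a class into subclasses, come from fluid scheduling of many-server queues [5, 6].
- The $O(1)$ accuracy of a fluid approximation for a single overloaded queue was shown in [7].
- Tracking all agents whose patience has not expired, served or not, comes from [8].
- Signed virtual queues with pending matches come from [9].
- For constant matching rates, the differential equation with drift $f$ appears in the proof of [1, Theorem 2].

### 1.4 New results

**Theorem 1 (the optimal value).** Assume (A).

(a) $V_n^F/n\to\Phi_F$. Periodic open-loop batching policies approach this value.

(b) $V_n\le n\Phi$ for every $n$, and $V_n/n\to\Phi$.

(c) If (P) holds and the hazard rates are bounded away from zero, then $|V_n^F-n\Phi_F|\le C\sqrt n$.

The limits in (a) and (b) are unchanged if $n\to\infty$ is taken before $T\to\infty$.

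**Theorem 2 (when the static problem is correct).** Always $\Phi_0\le\Phi_F\le\Phi$.

(a) If every $G_i$ has a nonincreasing hazard rate, the three values are equal.

(b) Let $G$ be a patience law as in (A) that does not have a nonincreasing hazard rate. There is a one-edge market, with demand patience $G$ and exponential supply patience, in which $\Phi_0<\Phi_F<\Phi$.

(c) With Erlang-2 demand patience and $v=0$, the cost ratio $\Phi_0/\Phi_F$ in such markets can be arbitrarily large.

With Poisson arrivals, the markets in (c) satisfy every assumption of [1]. So the constant-rate hypothesis in [1, Theorem 3] cannot be dropped, and the policies of [1] can be beaten at order $n$ within their own admissible class.

For feasible $m$, call type $i$ *tight* if $(Bm)_i=\lambda_i$ and *slack* otherwise. Call $m$ *regular* if the tight rows of $B$, restricted to the columns with $m_e>0$, are linearly independent. In a bipartite graph, this says that every component of the support of $m$ contains a slack type.

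**Theorem 3 (sharp loss rates).** Assume (A) and (P), with hazard rates locally Lipschitz on $[0,\infty)$.

(a) $0\le n\Phi-V_n\le C\sqrt n$.

(b) If $\Phi$ has a regular maximizer, then $0\le n\Phi-V_n\le C$. This holds for every $\lambda$ outside a finite union of hyperplanes determined by $B$ alone.

(c) If the hazard rates are nonincreasing, (a) and (b) hold with $n\Phi_0-V_n^F$ in place of $n\Phi-V_n$.

(d) Neither order can be improved in general.

For exponential patience, the general position condition of [4] implies the hypothesis of (b); see Section 7. Theorem 3 thus extends their long-run rates to general patience laws and to matches of any size. Their finite-horizon bounds and explicit constants are not claimed here.

## 2. A deterministic tracking lemma

The functions $f_i$ and $\varphi_i$ are continuous, and affine outside compact intervals. They therefore have a common continuous, concave, nondecreasing modulus of continuity $\omega$, with $\omega(0)=0$ and $\omega(s)\ge s$. Put $\Omega=\omega\circ\omega$, which is also concave.

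A *path* is a pair $(q,M)$ of right-continuous functions with left limits, where $q\ge0$, $M(0)=0$, and $M$ is a nondecreasing step function with finitely many jumps on bounded intervals. Its *defect* is
$$\zeta(t)=q(t)-q(0)-\int_0^tf(q)+BM(t).$$
For integer $T\ge1$, put
$$\|\zeta\|_T=\sum_{k=0}^{T-1}\sup_{k\le t\le k+1}|\zeta(t)-\zeta(k)|,\qquad \Pi_T(q,M)=v\cdot M(T)-\int_0^Tc\cdot q .$$

A path $(p,M')$ *follows* $(q,M)$ if $D=M-M'$ is nondecreasing and, whenever $D_e$ jumps at time $t$, some $i\in e$ has $p_i(t)=0$. In words, the follower omits a match only when it runs out of a required type.

**Lemma 4.** Suppose $(p,M')$ follows $(q,M)$, and let their defects be $\zeta'$ and $\zeta$. Then
$$|\Pi_T(q,M)-\Pi_T(p,M')|\le CT\,\Omega(\varepsilon),\qquad \varepsilon=\frac{|q(0)-p(0)|+\|\zeta\|_T+\|\zeta'\|_T}{T},$$
where $C$ does not depend on the paths.

*Proof.* Let $y=q-p$, $g=f(q)-f(p)$ and $\chi=\zeta-\zeta'$. On $[k,k+1]$ put
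$$a_k=\sup_{k\le t\le k+1}|\chi(t)-\chi(k)|,\qquad z(t)=y(t)-\chi(t)+\chi(k)+a_k\mathbf 1.$$
Then $0\le z_i-y_i\le2a_k$ and $dz=g\,dt-B\,dD$.

If $y_iz_i>0$, then $\operatorname{sgn}(z_i)g_i=-|g_i|$ because $f_i$ is decreasing. Otherwise $|y_i|\le2a_k$, so $|g_i|\le\omega(2a_k)$. Hence, almost everywhere between jumps,
$$(z_i^+)'\le\omega(2a_k),\qquad |z_i|'\le-|g_i|+2\omega(2a_k).$$

At a jump of $D$, no coordinate of $z$ increases. If $\Delta D_e>0$, some $i\in e$ satisfies $z_i\ge y_i=q_i\ge0$ after the jump. For this $i$, the quantity $z_i^+$ falls by the full amount $(B\Delta D)_i$. Thus $|z^+|$ falls by at least $|\Delta D|$, while $|z|$ rises by at most $C|\Delta D|$.

With $d_k=|D(k+1)-D(k)|$, we obtain
$$|y^+(k+1)|+d_k\le|y^+(k)|+C\omega(a_k),$$
$$|y(k+1)|+\int_k^{k+1}|g|\le|y(k)|+C\omega(a_k)+Cd_k .$$
Summing over $k$ and using concavity gives $|D(T)|+\int_0^T|g|\le CT\omega(\varepsilon)$. Finally $|y_i|\le\omega(|g_i|)$, so Jensen's inequality gives $\int_0^T|y|\le CT\Omega(\varepsilon)$. ∎

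**Lemma 5.** Every path satisfies
$$\frac{\Pi_T(q,M)}T\le\Phi_F+C\,\Omega\Big(\frac{1+|q(0)|+\|\zeta\|_T}T\Big).$$

*Proof.* From any $p(0)\in K$, construct a follower with zero defect as follows. Between jumps of $M$, solve $p'=f(p)$. At a jump, go through the match types in a fixed order and match the amount $\min\{\Delta M_e,\min_{i\in e}p_i\}$, updating $p$ each time.

Since each $f_i$ is continuous and decreasing, the differential equation has unique forward solutions, which depend continuously on the initial point. They stay in $K$. So $p(0)\mapsto p(T)$ is a continuous map of $K$ into itself, and Brouwer's theorem gives a fixed point. The corresponding follower is a cycle, and Lemma 4 applies. ∎

Suppose that $q(t)\in K$ solves $q'=f(q)-Bu$ for a bounded measurable $u\ge0$. Apply Lemma 5 with $M(t)=j^{-1}\lfloor j\int_0^tu\rfloor$, for which the defect is $O(1/j)$ uniformly in time. Letting $T\to\infty$ and then $j\to\infty$ gives
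$$\limsup_{T\to\infty}\frac1T\int_0^T(v\cdot u-c\cdot q)\le\Phi_F. \tag{1}$$
Constant solutions show that $\Phi_0\le\Phi_F$.

## 3. FCFS policies

An FCFS policy produces a random path $(Q/n,M/n)$. Let $\zeta^n$ be its defect, and put
$$\varepsilon_n=\sup_{\text{FCFS policies}}\ \sup_{T\in\mathbb N}\ \frac{\mathbb E\|\zeta^n\|_T}T .$$

**Lemma 6.** Under (A), $\varepsilon_n\to0$. If (P) also holds, then $\varepsilon_n\le Cn^{-1/2}$.

*Proof.* Fix a type and drop its index. Let $R$ count its abandonments, and put $r=\lambda-f$. Then $r(\lambda H(w))=\lambda G(w)$, and
$$\zeta^n(t)=\Big[\frac{A(nt)}n-\lambda t\Big]-\Big[\frac{R(t)}n-\int_0^tr(Q/n)\Big]. \tag{2}$$

Call an agent *alive* if it has arrived and its patience has not expired, whether or not it has been matched. Let $N_t(w)$ count the agents alive at time $t$ with age less than $w$. This count does not depend on the policy.

Under FCFS, the waiting agents are the $Q(t)$ youngest alive agents. So there is $w(t)\in[0,t]$ such that they are exactly the agents counted by $N_t(w(t))$.

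*The case (P).* The ages of alive agents form a Poisson process on $[0,t]$ with intensity $n\lambda\bar G$. Let $L_t(w)$ be the sum of $h(\text{age})$ over the agents counted by $N_t(w)$. Put
$$\xi(t)=\sup_{w\le t}\big(|N_t(w)-n\lambda H(w)|+|L_t(w)-n\lambda G(w)|\big).$$
Doob's inequality in the variable $w$ gives
$$\sup_t\mathbb E\,\xi(t)^2\le Cn. \tag{3}$$

The intensity of $R$ is $\Lambda(t)=L_t(w(t))$. The function $r$ is Lipschitz, since $r'(\lambda H(w))=h(w)$ almost everywhere. Hence $|\Lambda-nr(Q/n)|\le C\xi$.

The martingales $A(nt)-n\lambda t$ and $R(t)-\int_0^t\Lambda$ have expected quadratic variation at most $Cn$ on each unit interval. Now (2), (3) and Doob's inequality give $\varepsilon_n\le Cn^{-1/2}$.

*The general case.* We use the renewal estimate
$$\sup_{t\ge0}\ \sup_{0\le u\le s}\mathbb E|A(t+u)-A(t)-\lambda u|=o(s)\qquad(s\to\infty). \tag{4}$$
To obtain it, restart the process at the first arrival after $t$ and apply the $L^1$ law of large numbers. The expected time until that arrival is bounded uniformly in $t$ by Lorden's inequality [10], the bound being the second interarrival moment divided by the first. In particular, the $n$th market has at most $Cn$ expected arrivals in any unit interval.

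Fix $\delta$ with $1/\delta\in\mathbb N$. Let $X_t(w)$ count those agents in $N_t(w)$ whose patience expires in $(t,t+\delta]$. Put
$$\eta(t)=\sup_{w\le t}\Big(\Big|\frac{N_t(w)}n-\lambda H(w)\Big|+\Big|\frac{X_t(w)}n-\lambda\int_0^w(G(a+\delta)-G(a))\,da\Big|\Big).$$
We claim that $\bar\eta_n:=\sup_t\mathbb E\eta(t)\to0$.

First fix $w<\infty$. Given the arrivals, both counts at $w\wedge t$ are sums of independent Bernoulli variables, so they are within $O(\sqrt n)$ in $L^1$ of their conditional means. Each conditional mean is a sum, over arrivals, of a continuous function of age. Approximating that function by step functions and using (4) gives convergence at $w\wedge t$, uniformly in $t$.

Next, the expected number of alive agents of age at least an integer $w$ is at most $Cn\sum_{k\ge w}\bar G(k)$, and this sum tends to zero as $w\to\infty$. The counts are monotone in $w$, and their limits are continuous, monotone and bounded. A finite grid of values of $w$ therefore proves the claim.

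Now consider an interval $J=(t,t+\delta]$ of the $\delta$-grid. Let $X[k]$ count the expiries in $J$ among the $k$ youngest agents alive at $t$. Put $\Delta_G=\sup_w(G(w+\delta)-G(w))$. The integral
$$\int_0^w(G(a+\delta)-G(a))\,da=\int_0^\delta(G(w+s)-G(s))\,ds$$
is within $\delta\Delta_G$ of $\delta G(w)$. Choosing $w$ with $N_t(w)=k$ gives, for all $k\le Q(t)$,
$$|X[k]/n-\delta r(k/n)|\le2\omega(\eta(t))+\lambda\delta\Delta_G. \tag{5}$$

Let $\Gamma_J$ be the number of arrivals plus departures of this type in $J$. Let $Y_J$ be the number of arrivals in $J$ with patience at most $\delta$. An agent with at least $\Gamma_J$ older waiting agents at time $t$ cannot be matched in $J$. Therefore
$$X[(Q(t)-\Gamma_J)^+]\le R(t+\delta)-R(t)\le X[Q(t)]+Y_J .$$
Also $|Q(s)-Q(t)|\le\Gamma_J$ on $J$.

Let $\alpha_J$ and $\rho_J$ be the absolute increments over $J$ of the two brackets in (2). By (5),
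$$\rho_J\le2\omega(\eta(t))+\lambda\delta\Delta_G+2\delta\,\omega(\Gamma_J/n)+Y_J/n .$$
Over $[0,T]$ we have $\sum_J\Gamma_J\le2A(nT)$ and $\sum_J\mathbb EY_J\le CnT\Delta_G$. Jensen's inequality gives
$$\frac1T\sum_J\mathbb E\rho_J\le\frac{2\omega(\bar\eta_n)}\delta+C\Delta_G+C\omega(\delta).$$
By (4), $T^{-1}\sum_J\mathbb E\alpha_J\to0$ as $n\to\infty$, uniformly in $T$.

It remains to handle times between grid points. Each of the four terms in (2) is monotone, and $r(Q(s)/n)\le\lambda+\eta(s)$. Hence
$$\|\zeta^n\|_T\le\sum_J(\alpha_J+\rho_J)+4\lambda\delta T+2\int_0^T\eta .$$
These estimates are uniform in the policy and in $T$. Letting $n\to\infty$ leaves at most $C(\Delta_G+\omega(\delta))$ for each type, and this tends to zero with $\delta$. ∎

**Proof of Theorem 1(a) and (c).** Changing $T$ by at most one changes $\mathbb E\Pi(T)$ by $O(n)$, so we may take $T$ to be an integer. By Lemma 5 and Jensen's inequality, every FCFS policy satisfies
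$$\frac{\mathbb E\Pi(T)}{nT}\le\Phi_F+C\,\Omega(\varepsilon_n+1/T). \tag{6}$$

Conversely, take any cycle and extend it periodically to a path $(q,M^\circ)$. At each jump of $\lfloor nM^\circ\rfloor$, attempt the prescribed matches in a fixed order, using the oldest agents. Omit the matches for which an agent is missing.

The scaled stochastic path then follows $(q,\lfloor nM^\circ\rfloor/n)$, whose defect is $O(1/n)$ uniformly in time. Lemma 4 gives
$$\frac{\mathbb E\Pi(T)}{nT}\ge\frac{\Pi_T(q,M^\circ)}T-C\,\Omega(\varepsilon_n+1/n+1/T), \tag{7}$$
with $C$ independent of the cycle. As $T\to\infty$, the first term on the right tends to the value of the cycle.

Lemma 6, (6) and (7) prove (a) in either order of limits. Under the hypotheses of (c), both $f_i$ and $\varphi_i$ are Lipschitz, so $\Omega$ can be taken linear. This proves (c). ∎

## 4. Arbitrary policies: proof of Theorem 1(b)

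**Upper bound.** Fix an agent of type $i$, with patience $P$. Its *offered wait* $W\in[0,\infty]$ is the age at which it would be matched if $P$ were replaced by $\infty$, with all other randomness unchanged.

The pair consisting of $W$ and the agent's arrival time is independent of $P$. By non-anticipation, the agent is matched exactly when $W<P$, and it waits $\min(W,P)$. Given $W$, its matching probability is $\bar G_i(W)$ and its expected wait is $H_i(W)$.

Let $\nu$ be the expected counting measure of the offered waits of type-$i$ arrivals in $[0,T]$, normalized to have mass one. Put $x_i=\lambda_i\int\bar G_i\,d\nu\le\lambda_i$. By Jensen's inequality,
$$\lambda_i\int H_i\,d\nu=\int\varphi_i(\lambda_i\bar G_i)\,d\nu\ge\hat\varphi_i(x_i).$$

The expected number of agents present at $T$ is $O(n)$. Their expected total remaining wait is at most
$$Cn\sum_{k\le T}\mathbb E(P-k)^+=n\,o(T). \tag{8}$$
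Also $\mathbb EA_i(nT)/(nT)\to\lambda_i$. So, with $m_T=\mathbb EM(T)/(nT)$,
$$(Bm_T)_i=x_i+o(1),\qquad \frac1{nT}\,\mathbb E\int_0^TQ_i\ge\hat\varphi_i(x_i)-o(1)$$
as $T\to\infty$, uniformly in $n$ and in the policy. Every limit point of $m_T$ is feasible, and each $\hat\varphi_i$ is continuous. Therefore $\mathbb E\Pi(T)/(nT)\le\Phi+o(1)$, with the same uniformity.

**Lower bound by splitting.** Let $m$ attain $\Phi$, and put $x=Bm$. For each $i$ there are one or two distinct points $x_{il}\in[0,\lambda_i]$, and weights $p_{il}>0$ summing to one, such that
$$x_i=\sum_lp_{il}x_{il},\qquad\hat\varphi_i(x_i)=\sum_lp_{il}\varphi_i(x_{il}). \tag{9}$$

Give each type-$i$ arrival the label $l$ independently with probability $p_{il}$, and treat $(i,l)$ as a type. This *split market* satisfies (A), and it satisfies (P) if the original market does.

Replace each $e$ with $m_e>0$ by its labelled copies, each of value $v_e$. Give the copy with labels $(l_i)_{i\in e}$ the rate
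$$m_e\prod_{i\in e}\frac{p_{il_i}x_{il_i}}{x_i}.$$
Subtype $(i,l)$ then has total matching rate $p_{il}x_{il}$ and invariant queue length $p_{il}\varphi_i(x_{il})$. The static objective of these rates is $\Phi$.

Apply Theorem 1(a) and the inequality $\Phi_0\le\Phi_F$ to the split market. We obtain policies with scaled reward at least $\Phi-o(1)$, in either order of limits. They are randomized policies for the original market. ∎

## 5. Proof of Theorem 2

We have shown $\Phi_0\le\Phi_F$, and Theorem 1 gives $\Phi_F\le\Phi$.

The function $\varphi_i$ is convex on $[0,\lambda_i]$ exactly when $f_i$ is convex on $[0,\lambda_i\mu_i]$. This in turn holds exactly when $G_i$ has a nonincreasing hazard rate. Indeed, when a hazard rate exists, $f_i'(\lambda_iH_i(w))=-h_i(w)$ almost everywhere. Conversely, convexity of $f_i$ makes $\lambda_i\bar G_i=f_i(\lambda_iH_i)$ locally absolutely continuous, so the same identity applies. This proves (a).

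For (b), let type 1 have arrival rate $1$ and patience law $G$, and write $\varphi=\varphi_1$. Since $\varphi$ is not convex, there are $0\le x_1<x<x_2\le1$ and $p\in(0,1)$ with
$$x=px_1+(1-p)x_2,\qquad \hat\varphi(x)=p\varphi(x_1)+(1-p)\varphi(x_2)<\varphi(x).$$
Let type 2 have arrival rate $x$ and exponential patience of rate $\theta$. Join the two types by one edge of any value $v\ge0$, and take $c=(1,0)$.

The function $\hat\varphi$ is convex, nonnegative, and zero only at $1$, so it is strictly decreasing. Thus
$$\Phi_0=vx-\varphi(x)<vx-\hat\varphi(x)=\Phi .$$
It suffices to prove the following two statements.

*First, $\Phi_F\to\Phi$ as $\theta\to0$.* Choose $p'\in(p,1)$. Let $u$ have period $\tau$, and equal $x_1$ for time $p'\tau$ and $x_2$ for the rest of each period. Its mean $x'$ is less than $x$. The function
$$q_2(t)=\int_0^\infty e^{-\theta s}(x-u(t-s))\,ds$$
solves $q_2'=x-\theta q_2-u$ and is at most $x/\theta$. Integration by parts gives $q_2\ge(x-x')/\theta-\tau$, which is nonnegative for small $\theta$.

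A solution of $q_1'=f_1(q_1)-u$ started in $[0,\mu_1]$ stays there, since $0\le u\le1$. Under the constant control $x_l$ it converges to $\varphi(x_l)$, uniformly in its initial point. As $\tau\to\infty$, the long-run mean of $q_1$ therefore approaches $p'\varphi(x_1)+(1-p')\varphi(x_2)$. Apply (1), and let $\theta\to0$, then $\tau\to\infty$, then $p'\downarrow p$.

*Second, $\Phi_F<\Phi$ for each $\theta>0$.* Write bars for averages over a cycle. The cycle's matching rate is $\overline{f_1(q_1)}=x-\theta\bar q_2$. By Jensen's inequality, its value is at most $vx-\hat\varphi(x-\theta\bar q_2)$. So if the values of a sequence of cycles tend to $\Phi$, then $\bar q_2\to0$.

The function $y=q_1-q_2-\varphi(x)$ has no jumps. It satisfies $y'=g+\theta q_2$, where $g=f_1(q_1)-x$. The sign argument of Lemma 4 gives
$$|y|'\le-|g|+2\omega(q_2)+\theta q_2.$$
Averaging over the cycle yields $\overline{|g|}\to0$, and hence $\bar q_1\to\varphi(x)$. The values then tend to $\Phi_0$, a contradiction. This proves (b).

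For (c), take $\bar G(w)=(1+w)e^{-w}$. Its hazard rate $w/(1+w)$ is bounded and increasing, so $\varphi$ is concave and $\hat\varphi(x)=2(1-x)$. As $w\to0$, $G(w)\sim w^2/2$ and $H(w)\sim w$. Hence $\varphi(x)\sim\sqrt{2(1-x)}$ as $x\uparrow1$.

With $v=0$, the ratio $\Phi_0/\Phi_F$ tends to $\varphi(x)/\hat\varphi(x)$ as $\theta\to0$. This is unbounded as $x\uparrow1$. ∎

## 6. Attaining prescribed matching rates

Assume the hypotheses of Theorem 3.

For a fixed $n$ and policy, take any sequence $T_k\to\infty$. Pass to a subsequence along which the finitely many time averages used below converge, and write
$$\langle F\rangle=\lim_kT_k^{-1}\int_0^{T_k}\mathbb EF(t)\,dt.$$
Long-run rates of counting processes are defined along the same subsequence. Our bounds do not depend on the sequence, so they apply to both $\liminf$ and $\limsup$.

Write $\mathcal LF$ for the drift of a jump process $F$, that is, the sum of its possible jumps times their intensities. Every test function below has polynomial growth in variables whose moments are bounded in time for fixed $n$. For queue lengths this holds because $Q_i(t)$ is at most a Poisson variable of mean at most $n\lambda_i\mu_i$. For pending orders it is proved in Step 1 below. Dynkin's formula therefore gives $\langle\mathcal LF\rangle=0$.

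Let $m$ be feasible and $x=Bm$. When $x_i>0$, define $w_i\in[0,\infty)$ by $\lambda_i\bar G_i(w_i)=x_i$. A policy *attains $m$ with error $a$* if its matching rates are $nm+O(a)$ and $\langle Q_i\rangle=n\varphi_i(x_i)+O(a)$ for all $i$.

**Proposition 7.**

(i) If $h_i(w_i)>0$ whenever $x_i>0$, then an FCFS policy attains $m$ with error $\sqrt n$.

(ii) If $m$ is regular and $h_i(w_i)>0$ whenever $0<x_i<\lambda_i$, then an FCFS policy attains $m$ with error $1$.

*Preliminaries.* Delete all match types with $m_e=0$. A type with $x_i=0$ is then never matched and has $\langle Q_i\rangle=n\lambda_i\mu_i=n\varphi_i(0)$, so delete it too.

Put $U_i=Q_i-n\varphi_i(x_i)$, and let $r_i,\Lambda_i,\xi_i$ be as in Lemma 6. Suppose $h_i(w_i)>0$. Then $r_i$ is Lipschitz and strictly increasing, with a positive derivative at $\varphi_i(x_i)$. Its difference quotients based at that point lie in some interval $[\gamma,C]$ with $\gamma>0$, throughout $[0,\lambda_i\mu_i]$. Under any FCFS policy, the definition of $\xi_i$ now gives the pathwise relation
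$$\Lambda_i-n(\lambda_i-x_i)=\beta_i(t)U_i+O(\xi_i),\qquad\gamma\le\beta_i(t)\le C. \tag{10}$$

*Proof of (i).* Attempt matches of type $e$ at the times of an independent Poisson process of rate $nm_e$. An attempt fails if a required queue is empty. Let $\psi(t)$ be the total intensity of failed attempts.

Take $k=\lceil\sqrt n\rceil$ and $F=((k-Q_i)^+)^2$. The upward rate of $Q_i$ is $n\lambda_i$. When $1\le Q_i\le k$, its downward rate is at most $n\lambda_i+Ck$. Hence
$$\mathcal LF\le Cn-n\lambda_i(2k-1)\mathbf 1\{Q_i=0\}.$$
It follows that $\langle\mathbf 1\{Q_i=0\}\rangle\le C/\sqrt n$ and $\langle\psi\rangle\le C\sqrt n$. This gives the matching rates.

Next take $F=(U_i^2+n)^{1/2}$. As a function of $U_i$, its first derivative is bounded by $1$ and its second by $n^{-1/2}$. By (10),
$$\mathcal LF\le-\gamma\,U_i^2/F+C\xi_i+\psi+C(n+Q_i)/\sqrt n .$$
Since $U_i^2/F\ge|U_i|-\sqrt n$, averaging and (3) give $\langle|U_i|\rangle\le C\sqrt n$. ∎

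*Proof of (ii).* Let $I_0$ be the set of tight types. By regularity, the submatrix of $B$ with rows in $I_0$ has a right inverse $\Psi$. Choose $\epsilon>0$ so small that, for every $\sigma\in\{-1,1\}^{I_0}$, the vector
$$u(\sigma)=m+\epsilon\Psi\sigma$$
is positive and satisfies $(Bu)_i\le\lambda_i-\epsilon$ for all slack $i$. For $j\in I_0$ we have $(Bu)_j=\lambda_j+\epsilon\sigma_j$. If $I_0$ is empty, $u=m$.

The policy keeps a vector $b\in\mathbb Z_+^E$ of *pending orders*, initially zero. Put $Z=Q-Bb$. For $j\in I_0$, let $\sigma_j=1$ if $Z_j>0$ and $\sigma_j=-1$ otherwise. The rules are:

1. Place orders of type $e$ with intensity $nu_e(\sigma)$.
2. Execute a pending order as soon as all its types are present, using the oldest agents. This leaves $Z$ unchanged.
3. If a type-$i$ agent abandons while $Z_i\le0$, cancel one pending order containing $i$. Such an order exists, because $(Bb)_i\ge Q_i\ge1$ just before the abandonment.

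Ties are broken by a fixed rule. Let $\kappa_i$ be the intensity of cancellations of orders containing $i$. Any type $j$ with $Z_j\le0$ has $Q_j\le|b|$, so $\kappa_i\le C|b|$. Moreover,
$$\mathcal LZ_i=n\lambda_i-n(Bu)_i-\Lambda_i+\kappa_i. \tag{11}$$

**Step 1: few orders are pending.** Every pending order contains a type $i$ with $Q_i=0$, and for that type $Z_i^-=(Bb)_i$. Hence $|b|\le\sum_iZ_i^-$.

By rule 3, abandonments never increase $Z_i^-$. So $Z_i^-$ increases by one at rate at most $n(\lambda_i-\epsilon)$. When positive, it decreases by one at rate at least $n\lambda_i$. It is therefore stochastically dominated by an initially empty $M/M/1$ queue of load $1-\epsilon/\lambda_i$. All moments of $|b|$ are thus bounded uniformly in $n$ and $t$.

**Step 2: tight queues are short.** For $j\in I_0$,
$$\mathcal L(Z_j^+)^2\le-2n\epsilon Z_j^++Cn+C(Q_j+1)|b|.$$
By Cauchy–Schwarz and Step 1, the last term has expectation $O(n)$. Thus $\langle Z_j^+\rangle\le C$. Since $Q_j\le Z_j^++|b|$, also $\langle Q_j\rangle\le C$.

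From $Q_j\le n\lambda_j\mu_j+\xi_j$ we get $Q_j^2\le2n\lambda_j\mu_jQ_j+\xi_j^2$. Therefore
$$\langle Q_j\rangle\le C,\qquad\langle Q_j^2\rangle\le Cn\qquad(j\in I_0). \tag{12}$$
As $\varphi_j(\lambda_j)=0$, this is the required queue estimate for tight types.

**Step 3: the matching rates.** Averaging (11) for $j\in I_0$ gives
$$n\epsilon\langle\sigma_j\rangle=\langle\kappa_j\rangle-\langle\Lambda_j\rangle=O(1).$$
So orders are placed at rates $nm+O(1)$. Cancellations have rate $O(1)$, and $\mathbb E|b|$ is bounded. The matching rates are therefore $nm+O(1)$. Flow balance then gives, for every $i$,
$$\langle\Lambda_i\rangle=n(\lambda_i-x_i)+O(1). \tag{13}$$

**Step 4: slack queues fluctuate at order $\sqrt n$.** Fix a slack type $i$, and put
$$Y=Z_i-n\varphi_i(x_i)-\sum_{j\in I_0}(B\Psi)_{ij}Z_j,\qquad\Theta=\xi_i+|b|+\sum_{j\in I_0}Q_j .$$
Then $|Y-U_i|\le C\Theta$. By (3), (12) and Step 1, $\langle\Theta^2\rangle\le Cn$.

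When (11) is substituted into $\mathcal LY$, the terms containing $\sigma$ cancel. With (10), this gives
$$\mathcal LY=-\beta_iY+O(\Theta).$$
The jumps of $Y$ are bounded, and their total intensity has expectation $O(n)$. From $\langle\mathcal L(Y^2)\rangle=0$ we get
$$2\gamma\langle Y^2\rangle\le C\langle|Y|\Theta\rangle+Cn.$$
Cauchy–Schwarz gives $\langle Y^2\rangle\le Cn$, and hence $\langle U_i^2\rangle\le Cn$.

**Step 5: the mean of a slack queue is accurate to $O(1)$.** Drop the index $i$, and write $w^*=w_i$ and $h^*=h(w^*)>0$. The hazard rate is bounded and locally Lipschitz, and $H$ is increasing with $H'(w^*)>0$. So
$$|h(a)-h^*|\le C|H(a)-H(w^*)|\qquad(a\ge0).$$

For $t\ge w^*$, consider
$$\mathcal E(t)=(\Lambda-h^*Q)-\big(L_t(w^*)-h^*N_t(w^*)\big).$$
Up to sign, this is the sum of $h(\text{age})-h^*$ over alive agents with age between $w^*$ and $w(t)$. There are $|Q-N_t(w^*)|\le|U|+\xi$ such agents. Each contributes at most
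$$C|H(w(t))-H(w^*)|\le C(|U|+\xi)/n$$
in absolute value. By Step 4 and (3),
$$\langle|\mathcal E|\rangle\le C\langle(|U|+\xi)^2\rangle/n\le C.$$

We have $\mathbb EL_t(w^*)=n(\lambda-x)$ and $\mathbb EN_t(w^*)=n\varphi(x)$ exactly. Therefore
$$\langle\Lambda\rangle-h^*\langle Q\rangle=n(\lambda-x)-h^*n\varphi(x)+O(1).$$
Together with (13), this gives $\langle Q\rangle=n\varphi(x)+O(1)$. ∎

## 7. Proof of Theorem 3

The inequality $V_n\le n\Phi$ is part of Theorem 1.

**Part (c).** Under (A) and (P), a nonincreasing hazard rate is positive everywhere. Also $\hat\varphi_i=\varphi_i$. Apply Proposition 7 to a maximizer of $\Phi_0=\Phi$, choosing a regular one when it exists.

For (a) and (b), fix a maximizer $m$ of $\Phi$ and a representation (9). We need two observations.

*Interior splitting points have positive hazard rate.* Suppose $0<x_{il}<\lambda_i$. Then $0<x_i<\lambda_i$, so $\hat\varphi_i$ has a supporting line $\ell$ at $x_i$, with finite slope $s$. By (9), $\ell$ touches $\varphi_i$ at $x_{il}$. Thus
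$$w\mapsto\lambda_iH_i(w)-\ell(\lambda_i\bar G_i(w))$$
has an interior minimum at the age $w$ with $\lambda_i\bar G_i(w)=x_{il}$. Differentiating gives $1+sh_i(w)=0$, so $h_i(w)>0$.

*Writing off agents.* A policy may *write off* an agent, meaning that it decides never to match it. The agent still incurs holding cost until it abandons. Consider a type or subtype with arrival rate $n\lambda$, mean patience $\mu$ and long-run matching rate $X$. Let $Q^{\rm act}$ count its waiting agents that have not been written off. We claim that
$$\langle Q\rangle\le\mu(n\lambda-X)+\langle Q^{\rm act}\rangle. \tag{14}$$
Indeed,
$$H(w)=\mathbb E[P;P\le w]+w\bar G(w)\le\mu G(w)+w\bar G(w),$$
where $w\bar G(w)=0$ at $w=\infty$. Apply this to each agent's offered wait. The expected total wait is at most $\mu$ times the expected number of agents never matched, plus the expected total wait of matched agents. Matched agents are counted in $Q^{\rm act}$ throughout their wait. The boundary terms vanish by (8), which proves (14).

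**Part (a).** Use the split market of Section 4. Give each agent of a tight subtype an independent exponential clock of rate $1$, and write the agent off when the clock rings.

The agents not written off form an auxiliary market in which tight subtypes have hazard rate $h_i+1$. By the first observation, Proposition 7(i) applies to this market. For a tight subtype, both terms on the right of (14) are $O(\sqrt n)$. All other queues coincide with their auxiliary versions. By (9), the reward is at least $n\Phi-C\sqrt n$.

**Part (b).** Take $m$ regular. Use the split market without extra clocks, and make one change. If the two points in (9) are $0$ and $\lambda_i$, do not split type $i$. Instead add a one-agent match type $\{i\}$ with rate $\lambda_i-x_i$, implemented by writing the agent off. Type $i$ is then tight in the auxiliary market.

We check that the auxiliary rate vector is regular. Let $z$ be supported on tight auxiliary types and orthogonal to every column with positive rate. Consider an originally slack type $i$.

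- If it received a one-agent match type, that column gives $z_i=0$.
- Otherwise, suppose it has a tight subtype. Its other subtype is then slack with positive matching rate. Compare two copies of a match type that differ only in the label of $i$. The two subtypes must have the same value of $z$, so this value is zero.

Hence $z$ is supported on the originally tight types, which are not split. Regularity of $m$ gives $z=0$.

Proposition 7(ii) now applies, and the real matching rates are $nm+O(1)$. For a type with write-offs, (14) gives
$$\langle Q_i\rangle\le n\mu_i(\lambda_i-x_i)+O(1)=n\hat\varphi_i(x_i)+O(1).$$
For every other type, (9) gives $\langle Q_i\rangle=n\hat\varphi_i(x_i)+O(1)$. The reward is at least $n\Phi-C$.

For the last assertion of (b), consider each pair $I'\subseteq I$, $E'\subseteq E$ for which the corresponding submatrix of $B$ has dependent rows. Fix one nonzero dependence $z$ for each pair, extended by zero outside $I'$. If a feasible $m$ has tight set $I'$ and support $E'$, then $z\cdot\lambda=z\cdot Bm=0$. Outside these finitely many hyperplanes, every feasible $m$ is regular.

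**Part (d).** In both examples, patience is exponential with rate $1$ and all holding costs equal $1$.

First take one edge, with $\lambda=(1,1)$ and $v=0$, so that $\Phi=0$. Matches do not change $S=Q_1-Q_2$. With $a=2n+Q_1+Q_2$, every policy satisfies
$$\mathcal L(S^2)=-2S^2+a,\qquad\mathcal L(S^4)\le-4S^4+(6S^2+1)a .$$
The first identity gives $\langle S^2\rangle\ge n$. Since $\langle a^2\rangle\le Cn^2$, the second gives $\langle S^4\rangle\le Cn^2$. By Hölder's inequality,
$$\langle Q_1+Q_2\rangle\ge\langle|S|\rangle\ge\langle S^2\rangle^{3/2}\langle S^4\rangle^{-1/2}\ge\sqrt n/C .$$
So the order $\sqrt n$ is necessary, both here and in Theorem 1(c).

Next take the path $1$–$2$–$3$, with $\lambda=(1,2,2)$, $v_{12}=1$ and $v_{23}=0$. The maximizer $m=(1,1)$ is regular, and $\Phi=0$. Flow balance shows that every policy has average reward $-\langle Q_1\rangle-2\langle Q_2\rangle$.

A type-1 arrival that finds $Q_2=0$ waits at least until it abandons or a type-2 agent arrives. This takes mean time $1/(2n+1)$. Thus $\langle Q_1\rangle\ge\frac13(1-\langle Q_2\rangle)$, and $n\Phi-V_n\ge1/3$ for every $n$. ∎

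**Comparison with the condition of [4].** With exponential patience, $\Phi$ is the value of a linear program. Suppose its dual optimum $y$ is unique. By strict complementarity, there is a primal optimum $m$ whose tight types are exactly those with $y_i>0$, and whose support is exactly the set of binding dual constraints. A dependence $z$ violating regularity would satisfy $z\cdot\lambda=0$, and $y+tz$ would be dual optimal for small $|t|$. Hence $m$ is regular, and Theorem 3(b) and (c) apply.
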